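\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\tD}{\tilde{\Delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
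\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Plurigenera of complete intersections]{Plurigenera of complete intersections in spherical and general varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the complete intersection in a spherical homogeneous space $G/H$ defined by generic members of $G$-invariant linear systems. Kaveh and Khovanskii expressed the arithmetic genus of $Z$ through lattice points in Newton-Okounkov polytopes. We express every plurigenus of $Z$ in the same terms, and we find its Kodaira dimension and its maximal rationally connected fibration. The answers involve a spherical analogue of the Fine interior. We also remove the group action altogether: for arbitrary linear systems on an arbitrary variety, we give closed formulae for all the $h^{p,0}$ numbers and all the plurigenera of a generic complete intersection, in terms of direct images of sheaves under the Kodaira maps.
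\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the plurigenera and the $h^{p,0}$ numbers of generic complete intersections over $\CC$. In a spherical homogeneous space the answer is a count of lattice points, and it specializes to the genus formula of Kaveh and Khovanskii \cite{KK}. In an arbitrary variety it is a closed expression in cohomological invariants of the ambient space. No ampleness or full-dimensionality is assumed in either case.

Consider first the torus $(\CC^*)^n$. Let $Z$ be defined by $k$ generic Laurent polynomials with Newton polytopes $\Delta_1,\ldots,\Delta_k$. Put $I=\{1,\ldots,k\}$ and $\Delta_J=\sum_{i\in J}\Delta_i$ for $J\subset I$. For a polytope $\Delta$ let $N^\circ(\Delta)$ be the number of lattice points in its relative interior, and let $N'(\Delta)=(-1)^{\dim\Delta}N^\circ(\Delta)$. Khovanskii \cite{Kh78} proved that the arithmetic genus $\chi(Z)=\sum_p(-1)^ph^{p,0}(Z)$ equals $\sum_J(-1)^{|J|}N'(\Delta_J)$. An algorithm for the Hodge-Deligne numbers is given in \cite{DK}, and the components of $Z$ are counted in \cite{Kh16}.

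For a hypersurface with Newton polytope $\Delta$, the finer birational invariants are governed by the \emph{Fine interior} \cite[Appendix to \S4]{Reid}:
\begin{equation}\label{equ-fine}
F(\Delta)=\{x\in\RR^n \mid \langle v,x\rangle\geq \min_{\Delta}\langle v,\cdot\rangle+1 \text{ for all nonzero } v\in\ZZ^n\}.
\end{equation}
Ishii \cite{Ishii} and Batyrev \cite{Bat1} used it to construct minimal models. Batyrev found the Kodaira dimension and treated the case $F(\Delta)=\emptyset$ by means of Fano fibrations \cite{Bat1, Bat2}, and Giesler \cite{Giesler} computed the plurigenera.

Now let $G$ be a connected reductive group and $G/H$ a spherical homogeneous space of dimension $n$. Let $E_1,\ldots,E_k$ be nonzero $G$-invariant linear systems and let $Z\subset G/H$ be the zero set of generic $f_i\in E_i$. The main theorem of \cite{KK} states that, if $Z\neq\emptyset$,
\begin{equation}\label{equ-KK}
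\chi(Z)=\sum_{J\subset I}(-1)^{|J|}N'(\tD_J),
\end{equation}
where $\tD_J$ is the Newton-Okounkov polytope of $\prod_{i\in J}E_i$. It is also shown there that $h^{p,0}(Z)$ is trivial when $p$ is not one of certain critical numbers.

We treat all our invariants at once. For a smooth projective variety $Z$ of pure dimension $e$ put $\cK_1=\omega_Z$. If its components have nonnegative Kodaira dimension, put $\cK_m=\omega_Z^{\otimes m}\otimes\mathcal{J}(\|(m-1)K_Z\|)$ for $m\geq2$, where $\mathcal{J}$ is the asymptotic multiplier ideal. Define
$$\chi_m(Z;t)=\sum_p(-t)^p\dim H^{e-p}(Z,\cK_m).$$
By local vanishing this is a birational invariant, so it makes sense for non-complete $Z$. The coefficient of $(-t)^e$ is the plurigenus $P_m(Z)=\dim H^0(Z,mK_Z)$ (see \cite[Chapters 9 and 11]{Laz}). Moreover $\chi_1(Z;t)=\sum_p(-t)^ph^{p,0}(Z)$.

To $E_1,\ldots,E_k$ we attach a rational polytope $F$, the \emph{Fine polytope}, and polytopes $\tD_{m,J}$ with $\tD_{1,J}=\tD_J$ (Section \ref{subsec-fine}). They are given by explicit inequalities. For a torus, $F=F(\Delta_I)$ and $\tD_{m,J}=(m-1)F+\Delta_J$. Put
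$$\delta_m(J)=\min_{J\subset J'\subset I}\big(\dim\tD_{m,J'}-|J'|\big).$$
We prove three theorems.

\begin{THM}[Theorem \ref{th-main}]\label{A}
Let $Z\subset G/H$ be nonempty, and suppose that $m=1$ or $F\neq\emptyset$. Then
\begin{equation}\label{equ-main}
\chi_m(Z;t)=\sum_{J\subset I}(-1)^{|J|}N'(\tD_{m,J})\,t^{\delta_m(J)}.
\end{equation}
In particular,
$$P_m(Z)=\sum_{J:\ \delta_m(J)=n-k}(-1)^{n-k+|J|}N'(\tD_{m,J}).$$
If $F\neq\emptyset$, the Kodaira dimension of $Z$ is $\delta_2(\emptyset)$.
\end{THM}

Formula \eqref{equ-KK} is the case $m=t=1$. For $k\geq2$ the plurigenera need not vanish when $F$ is empty, and the second theorem settles this case. The systems $E_i$, $i\in J$, descend to a spherical quotient $G/H_J$ on which their joint Kodaira map has finite fibers. Let $F_J$ be their Fine polytope on $G/H_J$. For a torus, $F_J$ is the Fine interior of $\Delta_J$ in its own affine span.

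\begin{THM}[Theorem \ref{th-mrc}]\label{B}
There is a largest $S\subset I$ with $F_S\neq\emptyset$. Let $Z'\subset G/H_S$ be the zero set of the $f_i$, $i\in S$. Then $Z\to Z'$ is the maximal rationally connected fibration of $Z$. Thus either $\dim Z'<\dim Z$ and all plurigenera of $Z$ vanish, or $Z$ is birational to $Z'$, to which Theorem \ref{A} applies. The variety $Z$ is rationally connected if and only if $F_J=\emptyset$ for all $J\neq\emptyset$.
\end{THM}

Here and below, rationally connected varieties are nonempty and irreducible, and the term refers to a smooth projective model.

Finally let $E_1,\ldots,E_k$ be any nonzero linear systems on any irreducible variety of dimension $n$. Pass to a smooth projective model $X$ on which they become base point free systems of sections of line bundles $L_i$, and put $L=\sum_iL_i$. Let $\Phi_J:X\to\PP_J=\prod_{i\in J}\PP(E_i^*)$ be the Kodaira maps. For a sheaf $\cF$ on $X$, a chain $\bJ=(J_0\subsetneq\cdots\subsetneq J_r=I)$ with $r\geq0$, and integers $\bq=(q_0\geq\cdots\geq q_r\geq0)$, put
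\begin{equation}\label{equ-c}
c(\cF;\bJ,\bq)=\dim H^0\big(\PP_{J_0},\ \cO(1,\ldots,1)\otimes R^{q_0-q_1}\pi_{0*}\cdots R^{q_{r-1}-q_r}\pi_{r-1*}\,R^{q_r}\Phi_{I*}\cF\big),
\end{equation}
where $\pi_i:\PP_{J_{i+1}}\to\PP_{J_i}$ is the projection. These numbers do not involve the equations $f_i$.

\begin{THM}[Theorems \ref{th-chain}, \ref{th-reduction} and \ref{th-pluri}]\label{C}
Let the generic complete intersection $Z\subset X$ be nonempty. The formula
\begin{equation}\label{equ-general}
\chi_m(Z;t)=\sum_{\bJ,\bq}(-1)^{n-k+r+q_0}\,c(\cF_m;\bJ,\bq)\;t^{\,n-\max_i(q_i+|J_i|)}
\end{equation}
always holds for $m=1$, with $\cF_1=\omega_X$. For the higher plurigenera there are three cases.
\begin{itemize}
\item[(a)] If a multiple of $K_X+L$ is effective, then on a suitable model \eqref{equ-general} holds for all $m$, with $\cF_m=\omega_X((m-1)(K_X+L))\otimes\mathcal{J}(\|(m-1)(K_X+L)\|)$.
\item[(b)] If $K_X+L$ is pseudoeffective and has no effective multiple, all plurigenera of $Z$ vanish.
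\item[(c)] Otherwise, some of the $E_i$ descend to the base $Y$ of a fibration of $X$ and fall under \textup{(a)} or \textup{(b)} there, and $Z$ is either uniruled or birational to their generic complete intersection in $Y$.
\end{itemize}
\end{THM}

Section \ref{sec-examples} makes Theorem \ref{A} explicit for tori and for reductive groups. For instance:
\begin{itemize}
\item (A toric example) Theorem \ref{A} distinguishes an Enriques surface, cut out by three equations in a five-dimensional torus, from a rational surface. The $h^{p,0}$ numbers cannot do this.
\item (A group example) Three generic matrix elements of the adjoint representation cut out in $\textup{PGL}(3,\CC)$ a fivefold with all $P_m=1$. In $\textup{SL}(3,\CC)$ they cut out a fivefold of general type with $P_1=19$ and $P_2=152$.
\end{itemize}

Our methods have several sources. Combining a vanishing theorem with an Euler characteristic is the strategy of \cite{DK}. We apply it to higher direct images, using the theorems of Koll\'ar and Deligne. Section \ref{sec-pluri} rests on \cite{BCHM}, on the canonical bundle formula \cite{FM}, and on the extension technique of Siu and P\u{a}un \cite{Siu, Paun}. Under additional positivity hypotheses, extension theorems of the kind we need are well known \cite{Kawamata, Varolin, DHP}. Proposition \ref{prop-count} extends results of \cite{Brion90, KK} from integral to fractional divisors.

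\section{Cohomology of complete intersections in general varieties}\label{sec-coh}

In this section we compute the cohomology of $\omega_Z$ and of its twists, with no assumption on the ambient variety.

\subsection{Models}\label{subsec-models}
Let $X_0$ be an irreducible variety of dimension $n$ with nonzero finite dimensional linear systems $E_1,\ldots,E_k$. We remove from $X_0$ its singular locus and the base loci. A \emph{model} is a smooth projective variety $X$, birational to $X_0$, on which the Kodaira maps $\Phi_i$ to $\PP(E_i^*)$ are morphisms. Only these morphisms are used below, so our arguments apply equally to their restrictions to subvarieties.

We write line bundles additively and put $L_i=\Phi_i^*\cO(1)$, $L_J=\sum_{i\in J}L_i$, $L=L_I$ and $\bE_J=\prod_{i\in J}E_i$. For $\ff=(f_i)\in\bE_I$ let $Z_J$ be the zero scheme of the $f_i$, $i\in J$, and let $Z=Z_I$. The letters $L_J$, $Z_J$ have the same meaning on any variety mapping to $\PP_J$. The space $\PP_\emptyset$ is a point.

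The incidence variety
$$\cZ_J(X)=\{(x,\ff)\in X\times\bE_J\mid f_i(x)=0 \text{ for } i\in J\}$$
is a vector bundle over $X$, so it is smooth and irreducible. Hence for generic $\ff$ the scheme $Z_J$ is empty or smooth of pure codimension $|J|$. Its components are permuted transitively by monodromy, and each of them meets any prescribed dense open subset of $X$. In particular $Z$ is birational to the complete intersection in $X_0$. By Bertini's theorem, the $Z_i$ together with any prescribed simple normal crossing (snc) divisor form an snc divisor. The sections of multiples of $K_X+L$, and its pseudoeffectivity, do not depend on the model.

\subsection{Koll\'ar sheaves}
We use the following results from \cite{Kollar}.

\begin{Th}[Koll\'ar]\label{th-kollar}
Let $g:V\to W$ be a morphism of projective varieties with $V$ smooth and connected. Then:
\begin{itemize}
\item[(a)] $R^qg_*\omega_V$ is torsion free on $g(V)$, and its twist by an ample line bundle has no higher cohomology.
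\item[(b)] $Rg_*\omega_V\cong\bigoplus_qR^qg_*\omega_V[-q]$ in the derived category.
\end{itemize}
\end{Th}

\begin{Def}
A \emph{Koll\'ar sheaf} on a projective variety $W$ is a direct summand of some $R^qg_*\omega_V$, where $g:V\to W$ and $V$ is smooth and projective, possibly disconnected.
\end{Def}

\begin{Lem}\label{lem-kollar}
\textup{(a)} If $\cF$ is a Koll\'ar sheaf on $W$ and $\pi:W\to W'$ is a morphism of projective varieties, then the $R^q\pi_*\cF$ are Koll\'ar sheaves and $R\pi_*\cF\cong\bigoplus_qR^q\pi_*\cF[-q]$.

\textup{(b)} If $D$ is a semiample $\QQ$-divisor on $X$ whose fractional part has snc support, then $\omega_X(\lceil D\rceil)$ is a Koll\'ar sheaf.
\end{Lem}
\begin{proof}
(a) By Theorem \ref{th-kollar}(b), a shift of $R\pi_*\cF$ is a direct summand of $R(\pi g)_*\omega_V$. Taking cohomology sheaves gives the first claim. The larger complex is the sum of its shifted cohomology sheaves, and this property passes to direct summands.

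(b) Take $\ell\geq2$ with $\ell D$ integral and base point free, and a general $\Gamma\in|\ell D|$. Then $\ell\lceil D\rceil\sim\ell\{-D\}+\Gamma$, an snc divisor with multiplicities less than $\ell$. If $g:V\to X$ is a resolution of the associated cyclic cover, then $\omega_X(\lceil D\rceil)$ is an eigensheaf of $g_*\omega_V$ \cite[\S3]{EV}.
\end{proof}

\subsection{A formula for all cohomology groups}
Let $W$ be a projective variety with a morphism $\Phi_I:W\to\PP_I$, and let $\cF$ be a Koll\'ar sheaf on $W$. For generic $\ff$ put
$$e_J(\cF)=\sum_q(-s)^q\dim H^q(Z_J,\cF(L_J)|_{Z_J})\in\ZZ[s].$$
Generic $f_i$ form a regular sequence on any finite collection of coherent sheaves. Tensor the decomposition of $R\Phi_{J*}\cF$ with the Koszul complex of the $f_i$, $i\in J$. The projection formula then gives
\begin{equation}\label{equ-leray}
e_J(\cF)=\sum_q(-s)^q\,e_J(R^q\Phi_{J*}\cF).
\end{equation}
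Let $[\,\cdot\,]_+$ be the linear operator on Laurent polynomials with $[s^a]_+=s^{\max(a,0)}$.

\begin{Lem}\label{lem-key}
For a Koll\'ar sheaf $\cG$ on $\PP_I$ we have
$$\sum_{J\subset I}\big[s^{|J|-k}e_J(\cG)\big]_+=\dim H^0(\PP_I,\cG(L)).$$
\end{Lem}
\begin{proof}
On $\PP_I$, filter $\cO(L)=\cO(Z_1+\cdots+Z_k)$ by the subsheaves $\sum_{|J|=j}\cO(\sum_{i\in J}Z_i)$, $0\leq j\leq k$. The $j$-th quotient is $\bigoplus_{|J|=j}\cO_{Z_J}(L_J)$. For an object $\mathcal{B}$ of the bounded derived category we get a spectral sequence, functorial in $\mathcal{B}$:
$$E_1^{-j,b}=\bigoplus_{|J|=j}H^{b-j}\big(\mathcal{B}\otimes^{\mathbf L}\cO_{Z_J}(L_J)\big)\ \Longrightarrow\ H^{b-j}(\mathcal{B}(L)).$$
Take first $\mathcal{B}=Rg_*\omega_V$. The divisor $D=\sum_i g^{-1}(Z_i)$ is snc. By the projection formula our spectral sequence is that of the weight filtration on $\omega_V(D)=\Omega_V^{\dim V}(\log D)$, which degenerates at $E_2$ \cite[Corollaire 3.2.13(iii)]{Deligne}. A shift of $\cG$ is a direct summand of such a complex. So the spectral sequence for $\mathcal{B}=\cG$ also degenerates at $E_2$.

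Its abutment vanishes in positive degrees by Theorem \ref{th-kollar}(a). For $a>0$ the row $b=k+a$ lies in total degrees $b-j\geq a$, so this row of $E_1$ is exact. Its Euler characteristic is, up to sign, the coefficient of $s^a$ in $\sum_Js^{|J|-k}e_J(\cG)$. Therefore this Laurent polynomial contains no positive power of $s$, and $[\,\cdot\,]_+$ sends it to its value at $s=1$. That value is the Euler characteristic of $E_1$, namely $\chi(\cG(L))=\dim H^0(\cG(L))$.
\end{proof}

\begin{Th}[Cohomology of a generic complete intersection]\label{th-chain}
For any Koll\'ar sheaf $\cF$ on $W$, with the notation \eqref{equ-c},
$$e_I(\cF)=\sum_{\bJ,\bq}(-1)^{r+q_0}\,c(\cF;\bJ,\bq)\,s^{\max_i(q_i+|J_i|)-k}.$$
In particular \eqref{equ-general} holds for $m=1$ on every model.
\end{Th}
\begin{proof}
We use induction on $k$. Put $\cG_q=R^q\Phi_{I*}\cF$. By \eqref{equ-leray} and Lemma \ref{lem-key},
$$e_I(\cF)=\sum_q(-s)^q\dim H^0(\cG_q(L))-\sum_q\sum_{J\subsetneq I}(-s)^q\big[s^{|J|-k}e_J(\cG_q)\big]_+.$$
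The first sum consists of the terms with $r=0$. In the second, apply the induction hypothesis to $\cG_q$ and $\PP_I\to\PP_J$. A chain $J_0\subsetneq\cdots\subsetneq J_{r-1}=J$ with integers $q'_0\geq\cdots\geq q'_{r-1}$ contributes
$$(-1)^{r+q'_0+q}\,c(\cF;\bJ,\bq)\,s^{\,q+\max(0,\ \max_{i<r}(q'_i+|J_i|)-k)},$$
where $J_r=I$, $q_r=q$ and $q_i=q'_i+q$ for $i<r$. This is the required term for $(\bJ,\bq)$.

For the last statement take $W=X$ and note that $\omega_X(L)|_Z=\omega_Z$. Then put $s=1/t$ and multiply by $(-t)^{n-k}$.
\end{proof}

\subsection{The case of a single direct image}
A function $u$ on the subsets of $I$ is \emph{submodular} if $u(A\cap A')+u(A\cup A')\leq u(A)+u(A')$ for all $A,A'$. For $J\subset J'$ let $u[J,J']$ be the minimum of $u(A)$ over $J\subset A\subset J'$.

\begin{Lem}\label{lem-submodular}
If $u$ is submodular and integer valued, then
$$\sum_{J=J_0\subsetneq\cdots\subsetneq J_r=J'}(-1)^rt^{\min_iu(J_i)}=(-1)^{|J'|-|J|}\,t^{u[J,J']}.$$
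\end{Lem}
\begin{proof}
This is clear for $J'=J$. Otherwise group the chains according to $A=J_{r-1}$ and use induction. The claim becomes
$$\sum_{J\subset A\subset J'}(-1)^{|A|}\,t^{\min(u[J,A],\,u(J'))}=0.$$
Let $A_0$ minimize $u$ between $J$ and $J'$. If $A_0=J'$, all the exponents are equal and the sum vanishes. If not, choose $i\in J'\setminus A_0$. For $J\subset A\subset J'$ we have
$$u(A\cap A_0)\leq u(A)+u(A_0)-u(A\cup A_0)\leq u(A).$$
It follows that $u[J,A]=u[J,A\cap A_0]$. So for $i\notin A$ the terms of $A$ and $A\cup\{i\}$ cancel.
\end{proof}

\begin{Cor}\label{cor-pure}
Let $\cF$ be a Koll\'ar sheaf on a model $X$. Suppose there is a submodular function $J\mapsto d_J$ such that $R^q\Phi_{J*}\cF=0$ for all $J\subset I$ and $q\neq n-d_J$. Put $\delta(J)=\min_{J'\supset J}(d_{J'}-|J'|)$. Then
$$\sum_p(-t)^p\dim H^{n-k-p}(Z,\cF(L)|_Z)=\sum_{J\subset I}(-1)^{n+|J|}\chi(X,\cF(L_J))\,t^{\delta(J)}.$$
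\end{Cor}
\begin{proof}
The number $c(\cF;\bJ,\bq)$ vanishes unless $q_i=n-d_{J_i}$ for all $i$. In that case the iterated direct image is $R^{q_0}\Phi_{J_0*}\cF$, and Theorem \ref{th-kollar}(a) gives $(-1)^{q_0}c(\cF;\bJ,\bq)=\chi(X,\cF(L_{J_0}))$. Now apply Theorem \ref{th-chain}, and Lemma \ref{lem-submodular} with $u(J)=d_J-|J|$.
\end{proof}

\begin{Rem}
For invariant linear systems on a homogeneous space of any connected linear algebraic group, the components of the general fibers of the $\Phi_J$ are unirational. By torsion freeness, Corollary \ref{cor-pure} applies to $\omega_X$ with $d_J=\dim\Phi_J(X)$. Thus $\chi_1(Z;t)=\sum_J(-1)^{|J|}\chi(X,-L_J)\,t^{\delta(J)}$ on all such spaces, spherical or not.
\end{Rem}

\section{Pluricanonical forms on complete intersections}\label{sec-pluri}

The ambient variety is still arbitrary. To apply Theorem \ref{th-chain} for $m\geq2$ we have to obtain $\cK_m$ from a Koll\'ar sheaf on the ambient space. We show that this can be done when $K_X+L$ is pseudoeffective, and we begin by reducing to that case.

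\subsection{Reduction to a pseudoeffective adjoint divisor}
The proof of the next lemma is the argument behind the Koll\'ar-Shokurov connectedness theorem.

\begin{Lem}\label{lem-fano}
Let $\mu:X\to X'$ be a birational morphism from a model onto a normal projective variety. Suppose $K_X+L\sim_\QQ\mu^*M'+Q$, where $M'$ is $\QQ$-Cartier and $Q$ is effective and $\mu$-exceptional with snc support. Then for generic $\ff$:
\begin{itemize}
\item[(a)] $\mu(Z)$ is normal, and $Q|_Z$ is exceptional for the birational morphism $Z\to\mu(Z)$.
\item[(b)] If $-M'$ is ample and no $\Phi_i$ is constant, then $Z$ is rationally connected.
\end{itemize}
\end{Lem}
\begin{proof}
The terms of the Koszul resolution of $\cO_Z(\lceil Q\rceil)$ are sums of the line bundles
\begin{equation}\label{equ-koszul}
\lceil Q\rceil-L_J\sim_\QQ K_X+\{-Q\}+(L_{I\setminus J}-\mu^*M').
\end{equation}
They have no higher direct images under $\mu$, by Kawamata-Viehweg vanishing. Hence the map $\cO_{X'}=\mu_*\cO_X(\lceil Q\rceil)\to\mu_*\cO_Z(\lceil Q\rceil)$ is onto, and
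$$\cO_{\mu(Z)}=\mu_*\cO_Z=\mu_*\cO_Z(\lceil Q\rceil).$$
The first equality gives normality. The second shows that no component of $Q|_Z$ maps onto a divisor of $\mu(Z)$. This proves (a). Since $K_Z=(K_X+L)|_Z$, it follows that $\mu(Z)$ has canonical singularities and $K_{\mu(Z)}\sim_\QQ M'|_{\mu(Z)}$.

In case (b) the bundles \eqref{equ-koszul} have no higher cohomology. The space of sections of $\lceil Q\rceil$ is one dimensional. For $J\neq\emptyset$ the bundle $L_J$ has two independent sections, so $\lceil Q\rceil-L_J$ has none. Therefore $\dim H^0(\cO_Z(\lceil Q\rceil))=1$, and $Z$ is nonempty and connected. Finally $\mu(Z)$ is a point or a Fano variety with canonical singularities, so it is rationally connected \cite{Zhang}.
\end{proof}

\begin{Th}[Reduction]\label{th-reduction}
There are a subset $S\subset I$, a model $X$, and a surjective morphism $X\to Y$ with connected fibers onto a smooth projective variety, such that:
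\begin{itemize}
\item[(i)] $\Phi_S$ factors through $Y$, and $K_Y+L_S$ is pseudoeffective.
\item[(ii)] The general fiber of $\cZ_{I\setminus S}(X)\to Y\times\bE_{I\setminus S}$ is rationally connected.
\end{itemize}
Given \textup{(i)} and \textup{(ii)}, let $Z'\subset Y$ be the zero set of the $f_i$, $i\in S$. For generic $\ff$ the map $Z\to Z'$ is onto with connected fibers, and its general fiber over each component is rationally connected. In particular $Z$ is uniruled or birational to $Z'$.
\end{Th}
\begin{proof}
Properties (i) and (ii) persist on higher models of $X$ and $Y$. We use induction on $n$. If $K_X+L$ is pseudoeffective, take $Y=X$ and $S=I$.

Otherwise choose $\Gamma\sim_\QQ L$ with $(X,\Gamma)$ klt. By \cite[Corollary 1.3.3]{BCHM}, some $(K_X+\Gamma)$-minimal model program $X\dashrightarrow X'$ ends with a Mori fiber space $X'\to V$. The transform $M'$ of $K_X+L$ is antiample over $V$, and $\dim V<n$. After replacing $X$ by a higher model we have a morphism $\mu:X\to X'$ and $K_X+L\sim_\QQ\mu^*M'+Q$ as in Lemma \ref{lem-fano}.

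Let $\Psi$ be a general fiber of $X\to V$, and let $I_1$ be the set of $i$ for which $\Phi_i$ is constant on $\Psi$. These systems descend to $V$. Let $X_1$ be a model of $V$ for them; we may assume that $X\to X_1$ is a morphism. Lemma \ref{lem-fano}(b) applies to $\Psi\to\mu(\Psi)$ and the systems with $i\notin I_1$. So
\begin{equation}\label{equ-step}
\cZ_{I\setminus I_1}(X)\to X_1\times\bE_{I\setminus I_1}
\end{equation}
has rationally connected general fiber.

The induction hypothesis gives $S\subset I_1$ and, after a change of models, $X_1\to Y$. The map in (ii) is the composition
$$\cZ_{I\setminus S}(X)\to\cZ_{I_1\setminus S}(X_1)\times\bE_{I\setminus I_1}\to Y\times\bE_{I\setminus S}.$$
The first arrow is the pull-back of \eqref{equ-step} along a vector bundle. Thus both arrows are projective morphisms of smooth irreducible varieties with rationally connected general fibers. A fibration with rationally connected base and general fiber has rationally connected total space \cite[Corollary 1.3]{GHS}, and (ii) follows.

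For the last assertions, note that $\cZ_I(X)\to\cZ_S(Y)\times\bE_{I\setminus S}$ is the pull-back of the map in (ii) along a vector bundle. Restrict it to the fibers over a generic $\ff$.
\end{proof}

\subsection{Extension of sections}
Given a smooth metric $|\cdot|$ on a line bundle, we write singular metrics as $|\cdot|^2e^{-w}$ and call the function $w$ a \emph{weight}. We need the following form of the Ohsawa-Takegoshi theorem \cite[Theorem 2]{Varolin}.

\begin{Th}\label{th-OT}
Let $D$ be a smooth divisor in a smooth projective variety $V$. Let $\cO(D)$ carry a smooth metric of curvature $\theta_D\geq0$, and let $c>0$. There is a constant $C$ with the following property. Let $T$ be a line bundle with a weight $w$ of curvature at least $c\,\theta_D$, not identically $-\infty$ on any component of $D$. Then every $u\in H^0(D,K_D+T)$ with $\int_D|u|^2e^{-w}<\infty$ extends to $U\in H^0(V,K_V+D+T)$ with $\int_V|U|^2e^{-w}\leq C\int_D|u|^2e^{-w}$.
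\end{Th}

The next proof follows P\u{a}un's induction \cite{Paun}. The missing curvature is supplied by mixing in a small multiple of a fixed singular metric, as in \cite{DHP}.

\begin{Prop}\label{prop-extension}
Suppose $K_X+L$ is pseudoeffective. For $\ff$ outside a set of measure zero and for all $m\geq1$, every section of $R=m(K_X+L)+L$ over $Z$ extends to $X$.
\end{Prop}
\begin{proof}
Fix a weight on $K_X+L$ with nonnegative curvature. By Fubini's theorem on the incidence varieties, for almost all $\ff$ it is not identically $-\infty$ on any component of any $Z_J$.

It suffices to extend a section $u$ of $R$ from $D=Z_{\{1,\ldots,i\}}$ to $V=Z_{\{1,\ldots,i-1\}}$, and we treat one component of $V$ at a time. By monodromy, for very general $\ff$ either all or none of the components of $D$ carry a nonzero section of $R$. By linearity we may therefore assume that $u$ vanishes identically on no component of $D$.

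Put $\Omega=(K_X+L)|_V=K_V+D+L_+$, where $L_+=L_{i+1}+\cdots+L_k$. Choose a line bundle $A$ on $V$ such that $p\Omega+A$ is very ample for $0\leq p<m$, and let $(a_{p,l})_l$ be a basis of its sections. Give the $L_j$ their Fubini-Study metrics, and give $K_V$ and $A$ any smooth metrics. Because of the summand $L$, the bundle $R$ has a weight $\psi\leq0$ of curvature at least $\theta_D$ which restricts to $D$. By Skoda's lemma there is $0<c<1$ with $\int_De^{-c\psi}<\infty$.

For $j=bm+p$ with $0\leq p<m$ put $R_j=bR+p\Omega+A$. Then $R_{j+1}=K_V+D+T_j$, where $T_j$ is $R_j+L_+$ or $R_j+L_++L$. For $j\geq m$ we construct sections $U_{j,l}$ of $R_j$ extending $u^ba_{p,l}$. For $j=m$ they exist by Kodaira vanishing. Suppose they are given for $j$, and put
$$\varphi_j=\log\sum_l|U_{j,l}|^2,\qquad w_j=\Big(1-\frac cb\Big)\varphi_j+\frac cb\Big(b\psi+\log\sum_l|a_{p,l}|^2\Big).$$
As a weight on $T_j$, the function $w_j$ has curvature at least $c\,\theta_D$. On $D$ we have
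$$w_j=(b-c)\log|u|^2+c\psi+O(1),$$
while the sections to be extended at step $j+1$ are $O(|u|^b)$. Both estimates are uniform in $j$. So the squared norms of these sections are at most a constant times $\int_D|u|^{2c}e^{-c\psi}$. Theorem \ref{th-OT} gives extensions $U_{j+1,l}$ with $\int_Ve^{\varphi_{j+1}-w_j}\leq C$. Here and below $C$ denotes constants independent of $j$.

Let $\bar\varphi_j$ be the mean value of $\varphi_j$ on $V$. Since $w_j\leq(1-c/b)\varphi_j+C$, Jensen's inequality gives $\bar\varphi_{j+1}\leq(1-c/b)\bar\varphi_j+C$. Hence $\bar\varphi_j\leq Cj$. The complex Hessians of the functions $\varphi_{bm}/b$ are uniformly bounded below, so these functions are uniformly bounded above by the mean value inequality. Let $\varphi$ be the upper semicontinuous regularization of $\limsup_b\varphi_{bm}/b$. It is a weight on $R$ with nonnegative curvature, and $\varphi\geq\log|u|^2$ on $D$.

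Finally, $R-K_V-D=\frac{m-1}{m}R+L_++\frac1mL$. The weight $\frac{m-1}{m}\varphi$ on this bundle has curvature at least $\theta_D/m$, and $|u|^2e^{-\frac{m-1}{m}\varphi}\leq|u|^{2/m}$ on $D$. One more application of Theorem \ref{th-OT} extends $u$.
\end{proof}

\subsection{The fixed part of the pluricanonical systems}

\begin{Def}
A model $X$ is \emph{adapted} if $K_X+L=M+Q$, where $M$ is a semiample $\QQ$-divisor, $Q$ is effective with snc support, and $\ell Q$ is the fixed part of $|\ell(K_X+L)|$ for all sufficiently divisible $\ell$. On an adapted model we put $\cF_m=\omega_X(\lceil(m-1)M\rceil)$.
\end{Def}

Since $\lceil(m-1)M\rceil=(m-1)(K_X+L)-\lfloor(m-1)Q\rfloor$, this is the sheaf of Theorem \ref{C}(a). It is a Koll\'ar sheaf by Lemma \ref{lem-kollar}(b).

\begin{Lem}\label{lem-fixed}
Suppose $K_X+(1+\epsilon)L$ has an effective multiple for every rational $\epsilon>0$. Then adapted models exist; in particular $K_X+L$ has an effective multiple. On each adapted model there is a $\QQ$-divisor $\Theta$ such that, for all rational $\epsilon\geq0$, every effective $\Gamma\sim_\QQ K_X+(1+\epsilon)L$ satisfies $\Gamma\geq Q-\epsilon\Theta$.
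\end{Lem}
\begin{proof}
Start from any model $X$, and let $X\dashrightarrow W$ be the Iitaka fibration of $K_X+2L$. As $K_X+\frac32L$ has an effective multiple, $\Phi_I$ factors through $W$. So we may regard $L$ as a base point free divisor on $W$, and the very general fiber has Kodaira dimension zero. By the canonical bundle formula \cite[4.4 and Theorem 4.5]{FM}, the fibration has a birational model $g:X_1\to W$, with $X_1$ and $W$ smooth and $X_1$ dominating $X$, such that
$$K_{X_1}+T^-\sim_\QQ g^*D+T^+,\qquad D=K_W+B_W+M_W.$$
Here $(W,B_W)$ is klt, $M_W$ is nef, $T^\pm\geq0$, the divisor $T^-$ is exceptional over $X$, and $g_*\cO(\lfloor\ell T^+\rfloor)=\cO_W$ for all $\ell\geq0$.

Replace $K_{X_1}$ by a $\QQ$-linearly equivalent divisor so that equality holds. Then the effective $\Gamma\sim_\QQ K_{X_1}+(1+\epsilon)L$ are exactly the divisors
\begin{equation}\label{equ-gamma}
\Gamma=K_{X_1}+(1+\epsilon)L+\tfrac1\ell\dv\phi,\qquad \phi\in\CC(W),\quad D+(1+\epsilon)L+\tfrac1\ell\dv\phi\geq0 \text{ on } W.
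\end{equation}
The same description holds on higher models. In particular $D+2L$ is big and $D+L$ is pseudoeffective. For small rational $\eta>0$,
$$(1+\eta)(D+L)=K_W+B_W+M_W+(1-\eta)L+\eta(D+2L)\sim_\QQ K_W+B',$$
with $(W,B')$ klt and $B'$ big. By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM} this pair has a $\QQ$-factorial minimal model $W\dashrightarrow W'$ on which the transform $D'+L'$ is semiample. The multiples of $D+L$ and of $D'+L'$ have the same sections.

Let $X_2$ be a model dominating $X_1$ with a morphism $h:X_2\to W'$. Put
$$M=h^*(D'+L'),\qquad Q=K_{X_2}+L-M,\qquad \Theta=h^*L'-L.$$
We may assume that $Q$ has snc support. Push the inequality in \eqref{equ-gamma} forward to $W'$ and pull it back to $X_2$. This gives
$$\Gamma-Q+\epsilon\Theta=h^*\big(D'+(1+\epsilon)L'+\tfrac1\ell\dv\phi\big)\geq0.$$
For $\epsilon=0$ we obtain $|\ell(K_{X_2}+L)|=h^*|\ell(D'+L')|+\ell Q$, so $X_2$ is adapted. If the initial model $X$ was adapted, push $Q$, $\Theta$ and the inequality forward to $X$.
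\end{proof}

\begin{Th}[Pluricanonical forms on a generic complete intersection]\label{th-pluri}
Suppose $K_X+L$ is pseudoeffective and $Z\neq\emptyset$. If $K_X+L$ has no effective multiple, then all plurigenera of $Z$ vanish. Otherwise adapted models exist. On each of them, for generic $\ff$:
\begin{itemize}
\item[(a)] $\ell Q|_Z$ is the fixed part of $|\ell K_Z|$ for all sufficiently divisible $\ell$.
\item[(b)] $\cK_m\cong\cF_m(L)|_Z$, and \eqref{equ-general} holds for every $m\geq1$.
\item[(c)] $\kappa(Z)=\min_{J\subset I}(\kappa(M+L_J)-|J|)$.
\end{itemize}
\end{Th}
\begin{proof}
Plurigenera are constant in smooth projective families \cite{Siu}, so we may compute them for $\ff$ as in Proposition \ref{prop-extension}. Let $\sigma$ be a nonzero section of $\ell K_Z$ and $\tau$ a general section of $L$. For every $a\geq1$ the section $\sigma^a\tau$ extends to $X$. Dividing the divisor of the extension by $a\ell$, we get an effective $\Gamma_a\sim_\QQ K_X+(1+\frac1{a\ell})L$. So the hypothesis of Lemma \ref{lem-fixed} holds, and the first assertion follows. That hypothesis also holds if $K_X+L$ has an effective multiple, so adapted models exist in this case.

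On an adapted model, restrict the inequality $\Gamma_a\geq Q-\frac1{a\ell}\Theta$ to a component of $Z$ on which $\sigma\neq0$. We get
$$\dv\sigma+\tfrac1a\dv\tau|_Z\geq\ell Q|_Z-\tfrac1a\Theta|_Z.$$
Letting $a\to\infty$ gives $\dv\sigma\geq\ell Q|_Z$. Thus $\dim H^0(Z,\ell M)=P_\ell(Z)$ for almost all $\ff$. On the Zariski open set where $Z$ is smooth and transverse to $Q$, the left side is upper semicontinuous and at most the right side, which is constant. So equality holds on this whole set. As $\ell M$ is base point free, (a) follows.

By (a) and transversality, $\mathcal{J}(\|(m-1)K_Z\|)=\cO_Z(-\lfloor(m-1)Q\rfloor)$. This gives the isomorphism in (b), and \eqref{equ-general} follows from Theorem \ref{th-chain}.

By (a), $\kappa(Z)$ is the largest $e$ such that $Z$ meets the intersection of $e$ generic members of $|\ell M|$. A generic complete intersection of base point free systems is nonempty if and only if any $j$ of the systems have a joint Kodaira image of dimension at least $j$ \cite[Section 2.2]{KK}. Since $Z\neq\emptyset$, this says here that $\kappa(M+L_J)\geq|J|+e$ for all $J$. This proves (c).
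\end{proof}

\begin{Rem}
If $K_X+L$ has a good minimal model, then Lemma \ref{lem-fano}(a) gives an algebraic proof of (a). By \cite{BCHM} this is so when $L$ is big. A proof of the abundance conjecture, which supplies such models in general, has been announced in \cite{OAI}. Our arguments do not depend on it.
\end{Rem}

\section{Plurigenera in spherical homogeneous spaces}\label{sec-spherical}

From now on we use the following notation:
\begin{itemize}
\item[-] $G$ is a connected reductive group with Borel subgroup $B$, weight lattice $\Lambda$, positive Weyl chamber $\Lambda^+_\RR$ and $N$ positive roots.
\item[-] $V_\lambda$ is the irreducible $G$-module with highest weight $\lambda$.
\item[-] $G/H$ is a spherical homogeneous space, and $\Lambda'\subset\Lambda$ is the lattice of weights of $B$-eigenfunctions in $\CC(G/H)$.
\item[-] $E_i=\bigoplus_{\lambda\in\mathcal{A}_i}V_\lambda$ is a nonzero invariant linear system in a $G$-linearized line bundle on $G/H$, and $\sigma_i\in E_i$ is a fixed $B$-eigensection of weight $\alpha_i$.
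\end{itemize}

\subsection{Preliminaries on toroidal models}
Let $\mathcal{C}$ be the set of \emph{colors}, that is, of $B$-stable prime divisors in $G/H$. Let $\mathcal{V}$ be the set of $G$-invariant valuations of $\CC(G/H)$ with value group $\ZZ$. Taking orders of $B$-eigenfunctions, each $\xi\in\Xi=\mathcal{C}\sqcup\mathcal{V}$ defines a linear function $\langle\xi,\cdot\rangle$ on $\Lambda'$. In this way $\mathcal{V}$ becomes the set of primitive lattice points of the valuation cone.

A model $X$ is \emph{toroidal} if it is an equivariant completion of $G/H$ in which the closure of no color contains a $G$-orbit. Its $B$-stable prime divisors $X_\xi$ are indexed by a finite subset of $\Xi$ containing $\mathcal{C}$. We use three standard facts \cite{Brion89, Brion97, Timashev}.
\begin{itemize}
\item[(1)] Given finitely many invariant linear systems and elements of $\mathcal{V}$, there is a toroidal model on which the Kodaira maps of the former are morphisms and the latter occur as divisors. On a toroidal model the boundary $\partial X$ is an snc divisor and the colors are base point free.
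\item[(2)] There is a $B$-semi-invariant rational $n$-form whose divisor on every toroidal model is $-\sum_\xi\nu(\xi)X_\xi$, where $\nu=1$ on $\mathcal{V}$ and $\nu\geq1$ on $\mathcal{C}$. We denote its weight by $\beta$.
\item[(3)] If a $G$-linearized line bundle on $X$ has a rational $B$-eigensection of weight $\alpha$ with divisor $\sum a(\xi)X_\xi$, then its space of sections is $\bigoplus V_{\alpha+\gamma}$. The sum is over the $\gamma\in\Lambda'$ with $\langle\xi,\gamma\rangle+a(\xi)\geq0$ for all $\xi$ occurring on $X$.
\end{itemize}

\subsection{The Fine polytope}\label{subsec-fine}
For $\alpha\in\Lambda$ and $a:\Xi\to\QQ$ put
$$\Delta(\alpha,a)=\{\lambda\in\alpha+\Lambda'_\RR\mid\langle\xi,\lambda-\alpha\rangle+a(\xi)\geq0\text{ for all }\xi\in\Xi\}.$$
Let $a_i(C)$ be the order of $\sigma_i$ along a color $C$, and let $a_i(v)=\max_{\lambda\in\mathcal{A}_i}\langle v,\alpha_i-\lambda\rangle$ for $v\in\mathcal{V}$. The sections vanishing to a given order along $X_v$ form a $G$-submodule. So the least order of vanishing in an invariant system is attained on a highest weight vector. It follows that $\sigma_i$, as a section of $L_i$, has divisor $\sum a_i(\xi)X_\xi$. Put $\alpha_J=\sum_{i\in J}\alpha_i$ and $a_J=\sum_{i\in J}a_i$.

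\begin{Def}
Let $\alpha_0=\alpha_I+\beta$. The \emph{Fine polytope} of $E_1,\ldots,E_k$ is
$$F=\Delta(\alpha_0,\,a_I-\nu).$$
If $F\neq\emptyset$, put $a_0(C)=a_I(C)-\nu(C)$ for $C\in\mathcal{C}$ and $a_0(v)=\max_{\lambda\in F}\langle v,\alpha_0-\lambda\rangle$ for $v\in\mathcal{V}$. If $m=1$ or $F\neq\emptyset$, put
$$\alpha_{m,J}=(m-1)\alpha_0+\alpha_J,\qquad\Delta_{m,J}=\Delta\big(\alpha_{m,J},\,(m-1)a_0+a_J\big).$$
\end{Def}

Thus $\Delta_{1,J}$ is the moment polytope of $\prod_{i\in J}E_i$. The next lemma shows that finitely many inequalities suffice in each case.

\begin{Lem}\label{lem-fine}
The set $F$ is a rational polytope, cut out by the $\xi$ occurring on any one toroidal model. It is nonempty if and only if $K_X+L$ is pseudoeffective. In that case there is an adapted toroidal model with $Q$ supported on $\partial X$ and $M=\sum a_0(\xi)X_\xi$. Each $\Delta_{m,J}$ is a rational polytope in $\Lambda^+_\RR$, cut out by the $\xi$ occurring on this model.
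\end{Lem}
\begin{proof}
By (2) and (3), the inequalities for the $\xi$ occurring on $X$ describe the highest weights of the modules $H^0(X,\ell(K_X+L))$. These modules are finite dimensional and independent of $X$, and every $\xi$ occurs on some toroidal model. This proves the first claim, and shows that $F\neq\emptyset$ exactly when $K_X+L$ has an effective multiple. The variety $X$ is rational and its effective cone is generated by the finitely many $X_\xi$. So this is equivalent to pseudoeffectivity.

Let the vertices of $\ell(F-\alpha_0)$ lie in $\Lambda'$. The base locus of $|\ell(K_X+L)|$ is $G$-stable, so it lies in $\partial X$. Looking at highest weight vectors, we see that the fixed part is $\ell Q$ with
$$Q=\sum_v(a_I(v)-1-a_0(v))X_v.$$
Choose $X$ so that the Kodaira map of one such system is a morphism. Then $\ell M=\ell(K_X+L-Q)$ is the pull-back of $\cO(1)$, so $X$ is adapted. The sections of multiples of $(m-1)M+L_J$ are the same on all such models, and the last claim follows as the first did.
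\end{proof}

Fix a reduced decomposition of the longest element of the Weyl group. The string polytopes $\Delta_{\mathrm{str}}(\lambda)\subset\RR^N$, $\lambda\in\Lambda^+_\RR$, are the slices of a rational polyhedral cone, and for integral $\lambda$ they contain $\dim V_\lambda$ integral points \cite{Littelmann}. Following \cite{AB, KK} we form the rational polytope
$$\tD_{m,J}=\bigcup_{\lambda\in\Delta_{m,J}}\{\lambda\}\times\Delta_{\mathrm{str}}(\lambda).$$
The numbers $N^\circ(\tD_{m,J})$ and $N'(\tD_{m,J})$ always refer to the shifted lattice $(\alpha_{m,J}+\Lambda')\times\ZZ^N$.

\subsection{Cohomology of fractional divisors}

\begin{Lem}\label{lem-vanishing}
Let $D$ be a $\QQ$-divisor on a toroidal model $X$ whose fractional part is supported on $\partial X$.
\begin{itemize}
\item[(a)] If $\phi:X\to W$ is a morphism to a projective variety and $D$ is $\phi$-nef, then $R^i\phi_*\cO(\lfloor D\rfloor)=0$ for $i>0$.
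\item[(b)] If $D$ is semiample, then $H^i(X,\lfloor-D\rfloor)=0$ for $i\neq\kappa(D)$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) Every effective divisor is linearly equivalent to a $B$-stable effective one. So there is an ample divisor $A=A_\partial+A_c$, where $A_\partial\geq\partial X$ is supported on the boundary and $A_c\geq0$ on the colors. By (2),
$$\lfloor D\rfloor=K_X+\big(\partial X-\{D\}-\epsilon A_\partial\big)+\Big(D+\epsilon A+\sum_{C\in\mathcal{C}}\nu(C)X_C-\epsilon A_c\Big).$$
For small rational $\epsilon>0$ the first bracket is snc with coefficients in $(0,1)$. The second is $\phi$-ample, since the colors are nef. Now apply Kawamata-Viehweg vanishing.

(b) Let $\phi$ be the morphism defined by a large multiple of $D$. Its image has dimension $\kappa(D)$, and $-D$ is $\phi$-nef. So (a) gives the vanishing for $i>\kappa(D)$. For $i<\kappa(D)$ it is Kawamata-Viehweg vanishing, after restriction to an intersection of $n-\kappa(D)$ general sufficiently ample divisors.
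\end{proof}

In the next two statements $X$ is the adapted model of Lemma \ref{lem-fine}, or any toroidal model if $m=1$.

\begin{Prop}\label{prop-count}
For $D=(m-1)M+L_J$ we have
$$\kappa(D)=\dim\tD_{m,J},\qquad\chi(X,\lfloor-D\rfloor)=N'(\tD_{m,J}).$$
\end{Prop}
\begin{proof}
Represent $D$ by $\sum((m-1)a_0+a_J)(\xi)X_\xi$. Its coefficients along the colors are integers. So $\lfloor jD\rfloor$ is the divisor of a rational $B$-eigensection of weight $j\alpha_{m,J}$ of a $G$-linearized line bundle. For $j\geq1$, Lemma \ref{lem-vanishing}(a) and fact (3) give
$$\chi(X,\lfloor jD\rfloor)=\dim H^0(X,\lfloor jD\rfloor)=\#\Big(j\big(\tD_{m,J}-(\alpha_{m,J},0)\big)\cap(\Lambda'\times\ZZ^N)\Big).$$
Comparing growth rates gives the first formula. By the Riemann-Roch theorem the left side is a quasi-polynomial in $j$ on all of $\ZZ$. It is therefore the Ehrhart quasi-polynomial of a rational polytope. By Ehrhart-Macdonald reciprocity its value at $j=-1$ is $N'(\tD_{m,J})$.
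\end{proof}

\subsection{Plurigenera and Kodaira dimension}

\begin{Th}[Plurigenera of a complete intersection in a spherical homogeneous space]\label{th-main}
Suppose $Z\neq\emptyset$. If $m=1$ or $F\neq\emptyset$, then \eqref{equ-main} holds. If $F\neq\emptyset$, then $\kappa(Z)=\delta_2(\emptyset)$.
\end{Th}
\begin{proof}
We have $\cK_m\cong\cF_m(L)|_Z$, by adjunction if $m=1$ and by Theorem \ref{th-pluri} otherwise. We check the hypotheses of Corollary \ref{cor-pure} for $\cF_m$, with
$$d_J=\dim\tD_{m,J}=\kappa((m-1)M+L_J).$$
Let $\Phi_0$ be the morphism defined by a multiple of $(m-1)M$. Let $U_i$ be the image of the codifferential of $\Phi_i$ at a general point of $X$. Then $d_J=\dim(U_0+\sum_{i\in J}U_i)$, which is submodular.

By Serre duality and Lemma \ref{lem-vanishing}(b), $H^q(X,\cF_m(jL_J))=0$ for all $j\geq1$ and $q\neq n-d_J$. Taking $j$ large, we see that $R^q\Phi_{J*}\cF_m=0$ for these $q$.

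Finally $(-1)^n\chi(X,\cF_m(L_J))=N'(\tD_{m,J})$ by Serre duality and Proposition \ref{prop-count}. So Corollary \ref{cor-pure} gives \eqref{equ-main}. The value of $\kappa(Z)$ follows from Theorem \ref{th-pluri}(c).
\end{proof}

\subsection{What happens when the Fine polytope is empty?}
Let $H_J$ be the product of $H$ and the identity component of the stabilizer of $\Phi_J(eH)$. The systems $E_i$, $i\in J$, descend to the spherical space $G/H_J$, on which $\Phi_J$ has finite fibers. The fiber $H_J/H$ is homogeneous under a connected linear group, so it is irreducible and unirational. Let $Y_J$ be a model of $G/H_J$ for these systems and $F_J$ their Fine polytope. Note that $Y_\emptyset$ is a point and $F_\emptyset\neq\emptyset$. By Lemma \ref{lem-fine}, $F_J\neq\emptyset$ if and only if $K_{Y_J}+L_J$ is pseudoeffective, and then this divisor has an effective multiple.

\begin{Lem}\label{lem-union}
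Suppose $F_J\neq\emptyset$.
\begin{itemize}
\item[(a)] If $J'\supset J$ and $K_\Psi+L_{J'\setminus J}$ is pseudoeffective on a model $\Psi$ of $H_J/H_{J'}$, then $F_{J'}\neq\emptyset$.
\item[(b)] If $F_{J''}\neq\emptyset$, then $F_{J\cup J''}\neq\emptyset$.
\end{itemize}
\end{Lem}
\begin{proof}
We choose the models so that the maps between them are morphisms.

(a) By homogeneity we may take for $\Psi$ a general fiber of $Y_{J'}\to Y_J$. The bundle $L_{J'\setminus J}$ is big on $\Psi$, so $K_\Psi+L_{J'\setminus J}$ has an effective multiple \cite[Theorem D]{BCHM}. For a fibration of smooth projective varieties, the sum of the relative canonical bundle and a semipositive line bundle is pseudoeffective as soon as a multiple of it has sections on the general fiber \cite[Section 4]{BP}. Thus $K_{Y_{J'}/Y_J}+L_{J'\setminus J}$ is pseudoeffective. Add to it the pull-back of $K_{Y_J}+L_J$.

(b) Put $J'=J\cup J''$. The general fibers $\Psi$ map to $Y_{J''}$ by generically finite maps, and their images cover a dense subset. Apply the ramification formula to a general subfamily of total dimension $\dim Y_{J''}$. It shows that $K_\Psi-K_{Y_{J''}}|_\Psi$ is effective. Since $L_{J''}|_\Psi=L_{J'\setminus J}|_\Psi$, the hypothesis of (a) holds.
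\end{proof}

\begin{Th}[Maximal rationally connected fibration]\label{th-mrc}
There is a largest $S\subset I$ with $F_S\neq\emptyset$. Let $Z'\subset Y_S$ be the zero set of the $f_i$, $i\in S$. The components of $Z'$ have nonnegative Kodaira dimension, and $Z\to Z'$ is onto with rationally connected general fibers. The variety $Z$ is rationally connected if and only if $S=\emptyset$.
\end{Th}
\begin{proof}
The set $S$ exists by Lemma \ref{lem-union}(b). A nonzero section of a multiple of $K_{Y_S}+L_S$ restricts to a nonzero pluricanonical form on each component of $Z'$.

Apply Theorem \ref{th-reduction} to the fiber $H_S/H$ and the systems with $i\notin S$. We get $S_1\subset I\setminus S$ and a base $Y$ with $K_Y+L_{S_1}$ pseudoeffective. A component of a very general fiber of $Y$ over its image in $\PP_{S_1}$ then has pseudoeffective canonical class. It is also dominated by a translate of the unirational variety $H_{S\cup S_1}/H$, so it is a point. Since the map to $Y$ has connected fibers, $Y$ is birational to $H_S/H_{S\cup S_1}$.

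By Lemma \ref{lem-union}(a) and the maximality of $S$ we have $S_1=\emptyset$, and $Y$ is a point. Hence the generic complete intersection of the systems with $i\notin S$ in $H_S/H$ is rationally connected. By homogeneity, $X\to Y_S$ satisfies (i) and (ii) of Theorem \ref{th-reduction}. This gives the claim about $Z\to Z'$.

If $S=\emptyset$, then $Z'$ is a point and $Z$ is rationally connected. Conversely, if $Z$ is rationally connected then $Z'$ is a single point. Suppose there is an $i\in S$, and let $C\subset Y_S$ be the curve cut out by the $f_j$, $j\in S\setminus\{i\}$. Then $L_i\cdot C=1$. By monodromy all components of $C$ have the same degree, so $C$ is irreducible and $\Phi_i$ maps it isomorphically onto a line. Therefore
$$(K_{Y_S}+L_S)\cdot C=\deg K_C+1=-1.$$
This is impossible, because a generic $C$ does not lie in a fixed effective divisor $\QQ$-linearly equivalent to $K_{Y_S}+L_S$.
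\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Tori}
Here there are no colors, $\beta=0$, and $\mathcal{V}$ consists of all primitive vectors of the dual lattice. So $F$ is the Fine interior \eqref{equ-fine} of $\Delta_1+\cdots+\Delta_k$. If $F$ and $Z$ are nonempty, then
$$\chi_m(Z;t)=\sum_{J\subset I}(-1)^{|J|}N'\big((m-1)F+\Delta_J\big)\,t^{\delta_m(J)},\qquad\kappa(Z)=\min_{J\subset I}\big(\dim(F+\Delta_J)-|J|\big).$$
For $k=1$ the second formula is Batyrev's $\kappa(Z)=\min(\dim F,n-1)$, and the first contains the plurigenera computed in \cite{Giesler}.

\begin{Ex}
Let the character lattice be $\{u\in\ZZ^5\mid u_1+u_2+u_3\text{ is even}\}$. Let $\Delta_1=\Delta_2=\Delta_3=2\Sigma$, where $\Sigma$ is the standard simplex. Then $F$ is the single point $(1,1,1,1,1)$, which is not in the lattice. We have $\delta_m(\emptyset)=0$, and $\delta_m(J)=2$ for $J\neq\emptyset$. Among the nonempty $J$, only $J=I$ can give an interior lattice point, namely $(m,m,m,m,m)$. Hence $h^{1,0}(Z)=h^{2,0}(Z)=0$, while $P_m(Z)$ is $1$ for even $m$ and $0$ for odd $m$. This is the classical Enriques surface covered by an intersection of three quadrics.
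\end{Ex}

\subsection{Reductive groups}
Let $G\times G$ act on $G$, and let $E_i$ be the space of matrix elements of a representation with weight polytope $\Pi_i$. Put $\Pi_J=\sum_{i\in J}\Pi_i$. Let $W$ be the Weyl group and $2\rho$ the sum of the positive roots. We identify $\Lambda'$ with $\Lambda$. The colors give the inequalities of the positive Weyl chamber. The invariant valuations correspond to the primitive dominant coweights $v$. Along $X_v$ a matrix element of $V_\lambda$ has a pole of order $\langle v,\lambda\rangle$, and the invariant volume form has a pole of order $1+\langle v,2\rho\rangle$. Therefore
$$F=\Lambda^+_\RR\cap\big(F(\Pi_I)-2\rho\big).$$
If $\dim\tD_{m,J}=\dim G$, then $N^\circ(\tD_{m,J})=\dim H^0(X,\cF_m(L_J))$ by Serre duality. This is the sum of $(\dim V_\lambda)^2$ over the dominant weights $\lambda$ for which $\lambda+2\rho$ is interior to $(m-1)\conv(WF)+\Pi_J$.

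\begin{Ex}
Take $k=3$ copies of the adjoint representation of $\textup{SL}(3,\CC)$, so that $\Pi_i=\conv(W\rho)$. Then $F=\conv(0,\varpi_1,\varpi_2)$, where the $\varpi_i$ are the fundamental weights. All the $\tD_{2,J}$ have dimension $8$, so $\kappa(Z)=5$ and $Z$ is of general type. We find
$$P_1(Z)=1+2\cdot3^2=19,\qquad P_2(Z)=(1+2\cdot3^2+2\cdot6^2+8^2)-3\cdot1=152.$$
For $\textup{PGL}(3,\CC)$ the fundamental coweights are integral, and they force $F=\{0\}$. In that case $P_m(Z)=1$ for all $m$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem[Alexeev-Brion04]{AB} Alexeev, V.; Brion, M. {\it Toric degenerations of spherical varieties}. Selecta Math. (N.S.) 10 (2004), 453--478.

\bibitem[Batyrev23a]{Bat1} Batyrev, V. V. {\it Canonical models of toric hypersurfaces}. Algebr. Geom. 10 (2023); arXiv:2008.05814.

\bibitem[Batyrev23b]{Bat2} Batyrev, V. V. {\it Projecting lattice polytopes according to the Minimal Model Program}. arXiv:2307.16306.

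\bibitem[Berndtsson-P\u{a}un08]{BP} Berndtsson, B.; P\u{a}un, M. {\it Bergman kernels and the pseudoeffectivity of relative canonical bundles}. Duke Math. J. 145 (2008), 341--378.

\bibitem[BCHM10]{BCHM} Birkar, C.; Cascini, P.; Hacon, C. D.; McKernan, J. {\it Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Brion89]{Brion89} Brion, M. {\it Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}. Duke Math. J. 58 (1989), 397--424.

\bibitem[Brion90]{Brion90} Brion, M. {\it Une extension du th\'eor\`eme de Borel-Weil}. Math. Ann. 286 (1990), 655--660.

\bibitem[Brion97]{Brion97} Brion, M. {\it Curves and divisors in spherical varieties}. Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997, 21--34.

\bibitem[Danilov-Khovanskii87]{DK} Danilov, V. I.; Khovanskii, A. G. {\it Newton polyhedra and an algorithm for computing Hodge-Deligne numbers}. Math. USSR Izv. 29 (1987), 279--298.

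\bibitem[Deligne71]{Deligne} Deligne, P. {\it Th\'eorie de Hodge II}. Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Demailly-Hacon-P\u{a}un13]{DHP} Demailly, J.-P.; Hacon, C. D.; P\u{a}un, M. {\it Extension theorems, non-vanishing and the existence of good minimal models}. Acta Math. 210 (2013), 203--259.

\bibitem[Esnault-Viehweg92]{EV} Esnault, H.; Viehweg, E. {\it Lectures on vanishing theorems}. DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fujino-Mori00]{FM} Fujino, O.; Mori, S. {\it A canonical bundle formula}. J. Differential Geom. 56 (2000), 167--188.

\bibitem[Giesler21]{Giesler} Giesler, J. {\it The plurigenera of nondegenerate minimal toric hypersurfaces}. arXiv:2112.10523.

\bibitem[Graber-Harris-Starr03]{GHS} Graber, T.; Harris, J.; Starr, J. {\it Families of rationally connected varieties}. J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[Ishii99]{Ishii} Ishii, S. {\it The minimal model theorem for divisors of toric varieties}. Tohoku Math. J. 51 (1999), 213--226.

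\bibitem[Kaveh-Khovanskii16]{KK} Kaveh, K.; Khovanskii, A. G. {\it Complete intersections in spherical varieties}. Selecta Math. (N.S.) 22 (2016); arXiv:1506.03155.

\bibitem[Kawamata99]{Kawamata} Kawamata, Y. {\it On the extension problem of pluricanonical forms}. Contemp. Math. 241 (1999), 193--207.

\bibitem[Khovanskii78]{Kh78} Khovanskii, A. G. {\it Newton polyhedra and the genus of complete intersections}. Funktsional. Anal. i Prilozhen. 12 (1978), no. 1, 51--61.

\bibitem[Khovanskii16]{Kh16} Khovanskii, A. G. {\it Newton polytopes and irreducible components of complete intersections}. Izv. Math. 80 (2016), 263--284.

\bibitem[Koll\'ar86]{Kollar} Koll\'ar, J. {\it Higher direct images of dualizing sheaves I, II}. Ann. of Math. 123 (1986), 11--42; 124 (1986), 171--202.

\bibitem[Lazarsfeld04]{Laz} Lazarsfeld, R. {\it Positivity in algebraic geometry II}. Springer, 2004.

\bibitem[Littelmann98]{Littelmann} Littelmann, P. {\it Cones, crystals, and patterns}. Transform. Groups 3 (1998), 145--179.

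\bibitem[OpenAI26]{OAI} OpenAI. {\it Log abundance in characteristic zero}. Preprint, September 2026.

\bibitem[P\u{a}un07]{Paun} P\u{a}un, M. {\it Siu's invariance of plurigenera: a one-tower proof}. J. Differential Geom. 76 (2007), 485--493.

\bibitem[Reid87]{Reid} Reid, M. {\it Young person's guide to canonical singularities}. Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem[Siu02]{Siu} Siu, Y.-T. {\it Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}. Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

\bibitem[Timashev11]{Timashev} Timashev, D. A. {\it Homogeneous spaces and equivariant embeddings}. Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem[Varolin08]{Varolin} Varolin, D. {\it A Takayama-type extension theorem}. Compos. Math. 144 (2008), 522--540; arXiv:math/0607323.

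\bibitem[Zhang06]{Zhang} Zhang, Q. {\it Rational connectedness of log $\QQ$-Fano varieties}. J. Reine Angew. Math. 590 (2006), 131--142.

\end{thebibliography}
\end{document}
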